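# Effective range and phase shift for overlapping Feshbach resonances of cold atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Analytic formulas for the energy dependence of resonant cold collisions usually assume either an isolated resonance or closed-channel states that do not interact with one another. We remove both restrictions from multichannel quantum defect theory. For any number $N$ of resonances with positive relative magnetic moments, we find the general form of the effective range and establish how far zero-energy quantities determine the phase shift. The field-dependent scattering length and the moments confine each contour of the phase to an interval, which we obtain exactly. Including the effective range gives an approximation with sharp error bounds that are of second order in the energy and hold at all energies. The scattering length and effective range alone determine the phase shift if and only if $N\le2$. For every $N$, the phase shift follows through linear equations from the scattering length and the bound-state positions at $2N$ binding energies. We also extend the simplest bound, with an explicit correction, to coupled-channel equations with nonlinear Zeeman shifts.

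## I. Introduction

Magnetically tunable Feshbach resonances are the principal means of controlling interactions in ultracold gases [1]. They underlie experiments on condensates, strongly interacting fermions, molecule formation and Efimov states. Much of this physics depends only on the $s$-wave scattering length, which varies near an isolated resonance at field $B_0$ as

$$
a(B)=a_{\rm bg}\left(1-\frac{\Delta}{B-B_0}\right), \tag{1}
$$

with background value $a_{\rm bg}$ and width $\Delta$. Many resonances of interest, however, are not isolated. They overlap in Cs [2] and form dense spectra in the lanthanides [3].

Collisions in traps and optical lattices take place at a finite energy $E=\hbar^2k^2/2\mu$, where $\mu$ is the reduced mass. The first correction to the phase shift $\eta$ is described by the effective range $r_{\rm eff}$ [4],

$$
-\frac{\tan\eta}{k}=a+\tfrac12 r_{\rm eff}a^2k^2+\dots \tag{2}
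$$

Blackley, Julienne and Hutson [5] tested this expansion against coupled-channel calculations. They found that $r_{\rm eff}a^2$ is nearly parabolic in $a$ across an isolated resonance, but that Eq. (2) can fail below 1 μK. They showed that a two-channel formula from multichannel quantum defect theory (MQDT) [6] remains accurate. That formula breaks down, however, for the Cs resonance at 554 G, which lies on the wing of a broader one.

The isolated resonance is now well understood [7–9]. For overlapping resonances, Lange *et al.* [10] gave a product formula for $a(B)$, and Yudkin and Khaykovich [11] treated two narrow resonances in a three-channel model. The closest work to ours is that of Jachymski and Julienne [12], who derived an MQDT phase shift for $N$ closed-channel states and fitted its zero-energy limit to coupled-channel results. They take the closed-channel states to be mutually uncoupled. This can always be arranged at one field, but in general not at all fields when the states have different magnetic moments. We show below that a fit to $a(B)$ cannot constrain the omitted couplings, although they change the effective range.

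Here we allow arbitrary couplings among the closed-channel states. We determine what the scattering length, the effective range and the bound states each imply about $\eta(E,B)$. The principal results are the optimal bounds (17) and (20), the two-resonance formula (15), and the reconstruction (25) for general $N$.

Section II derives the effective range, and Section III examines the limitations of zero-energy parameters. Section IV obtains the bounds and the reconstruction. Section V relaxes the assumptions of the model and considers $^6$Li and Cs, and Section VI concludes.

## II. Behavior of the effective range near overlapping resonances

We consider one open $s$-wave channel with long-range potential $-C_6/R^6$ and mean scattering length $\bar a=2\pi\Gamma(1/4)^{-2}(2\mu C_6/\hbar^2)^{1/4}$ [13]. Let $f$ and $g$ be the solutions for this potential that are independent of energy as $R\to0$ and that, at $E=0$, approach $(R-\bar a)/\sqrt{\bar a}$ and $\sqrt{\bar a}$ at large $R$. Their Wronskian is $f'g-fg'=1$. Outside the coupling region, the open-channel wave is specified by a short-range phase $\theta$, or equivalently by a length $\alpha$:

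$$
u=f\cos\theta+g\sin\theta,\qquad \alpha=\bar a(1-\tan\theta). \tag{3}
$$

At zero energy, $\alpha$ is the scattering length.

The phase shift of $u$ is a known function $\eta_6(E,\theta)$ [14]. If $u$ has asymptotic amplitude $u_\infty$, the Wronskian of $u$ and $\partial_\theta u$ gives $ku_\infty^2\,\partial_\theta\eta_6=1$. Thus $\eta_6$ increases strictly with $\theta$, and bounds on $\theta$ are bounds on $\eta$. For finite $\alpha$, the threshold expansion is [14,15]

$$
-\frac{\tan\eta_6}{k}=\alpha+\tfrac12G(\alpha)k^2+o(k^2),\qquad
G(\alpha)=\frac{\Gamma(1/4)^4}{6\pi^2}\,\bar a\left[\bar a^2+(\alpha-\bar a)^2\right]. \tag{4}
$$

This is locally uniform in $\alpha$, because $\tan\eta_6$ is a fractional linear function of $\alpha$.

The $N$ bare closed-channel states have the Hamiltonian $\mathbf A+B\mathbf M$ relative to threshold, where $\mathbf A$ and $\mathbf M$ are real symmetric matrices that need not commute. The eigenvalues $\delta\mu_n$ of $\mathbf M$ are the relative magnetic moments. We take them to be positive, as is normal at the lowest threshold. If the states couple to the open channel with short-range amplitudes $\boldsymbol\gamma$, then

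$$
\tan(\theta-\theta_{\rm bg})=K(E,B)=\boldsymbol\gamma^T(\mathbf A+B\mathbf M-E)^{-1}\boldsymbol\gamma , \tag{5}
$$

where $a_{\rm bg}=\bar a(1-\tan\theta_{\rm bg})$ is finite. In terms of the usual MQDT functions $C(E)$ and $\tan\lambda(E)$ of the background channel, this reads

$$
\eta=\eta_{\rm bg}+\tan^{-1}\frac{C^{-2}K}{1-K\tan\lambda}. \tag{6}
$$

Equation (6) is the formula of Refs. [5,6] when $N=1$, and that of Ref. [12] when $\mathbf A$ and $\mathbf M$ are both diagonal. Like those formulas, it assumes constant couplings, a constant background and linear Zeeman shifts. Sections II–IV make no further approximation.

The bare parameters are not directly observable [9], and it is useful to eliminate them. With $t=\tan\theta_{\rm bg}$, Eqs. (3) and (5) give $\alpha=a_{\rm bg}-\bar a(1+t^2)K/(1-tK)$. By the Sherman–Morrison identity, $K/(1-tK)$ is obtained from $K$ by replacing $\mathbf A$ with $\mathbf A'=\mathbf A-t\boldsymbol\gamma\boldsymbol\gamma^T$. We define

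$$
\mathbf D=-\mathbf M^{-1/2}\mathbf A'\mathbf M^{-1/2},\qquad \mathbf W=\mathbf M^{-1},\qquad \mathbf h=\sqrt{\bar a(1+t^2)}\;\mathbf M^{-1/2}\boldsymbol\gamma ,
$$

and work in a basis where $\mathbf D={\rm diag}(B_1,\dots,B_N)$. Then

$$
\alpha(E,B)=a_{\rm bg}-\mathbf h^T(B-\mathbf D-E\mathbf W)^{-1}\mathbf h, \tag{7}
$$

$$
a(B)=a_{\rm bg}-\sum_{i=1}^N\frac{h_i^2}{B-B_i}. \tag{8}
$$

We assume that every state produces its own pole in $a(B)$, so that the $B_i$ are distinct and we may choose all $h_i>0$. The function $a(B)$ then fixes $a_{\rm bg}$, $\mathbf D$ and $\mathbf h$. It says nothing about $\mathbf W$. Indeed, the steps above are reversible, so *every positive-definite $\mathbf W$ is compatible with a given $a(B)$*. We denote the eigenvalues $1/\delta\mu_n$ of $\mathbf W$ by $w_1\le\dots\le w_N$.

Let $\mathbf v(B)=(B-\mathbf D)^{-1}\mathbf h$. At $E=0$, Eq. (7) gives $\partial_B\alpha=\mathbf v^T\mathbf v$ and $\partial_E\alpha=-\mathbf v^T\mathbf W\mathbf v$. Substituting into Eq. (4) and comparing with Eq. (2), we find

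$$
r_{\rm eff}a^2=G(a)-\frac{\hbar^2}{\mu}\,\bar w(B)\,\frac{da}{dB},\qquad
\bar w(B)=\frac{\mathbf v^T\mathbf W\mathbf v}{\mathbf v^T\mathbf v}. \tag{9}
$$

The mean inverse moment $\bar w$ lies in $[w_1,w_N]$ and is continuous through the poles, where $\bar w(B_i)=W_{ii}$. Measuring $a(B)$ and $r_{\rm eff}(B)$ is therefore equivalent to measuring $a(B)$ and $\bar w(B)$.

Equation (9) bounds the effective range on both sides, whereas causality alone gives only an upper bound [16]. The field derivative has the same origin as in the known relation for the closed-channel population [17]. For $N=1$, $da/dB=(a-a_{\rm bg})^2/h_1^2$, and Eq. (9) is the parabola of Refs. [5,7,8].

For general $N$, let $\Pi(B)=\prod_i(B-B_i)$. *The effective ranges compatible with a given $a(B)$ are exactly*

$$
r_{\rm eff}a^2=G(a)-\frac{\hbar^2}{\mu}\frac{F(B)}{\Pi(B)^2}, \tag{10}
$$

*where $F$ is a polynomial of degree $2N-2$ that is strictly positive on the real axis.* To see this, note that the $N$ polynomials $\Pi v_i$ have no common zero and form a basis for the polynomials of degree less than $N$. Hence $F=\Pi^2\mathbf v^T\mathbf W\mathbf v$ is positive, with leading coefficient $\mathbf h^T\mathbf W\mathbf h>0$.

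Conversely, given such an $F$, the polynomial $F-\epsilon\Pi^2\mathbf v^T\mathbf v$ is nonnegative for small $\epsilon>0$. It is therefore a sum of two squares, $(\Pi\,\mathbf x^T\mathbf v)^2+(\Pi\,\mathbf y^T\mathbf v)^2$. The positive-definite matrix $\mathbf W=\epsilon\mathbf 1+\mathbf x\mathbf x^T+\mathbf y\mathbf y^T$ then reproduces $F$.

Regarded as a function of $a$, Eq. (10) has $N$ branches. This accounts for the double-valued curve found for $^6$Li in Ref. [5].

## III. Limitations of the zero-energy parameters

To compare systems that have the same $a(B)$, we follow the contours of $\theta$ in the $(E,B)$ plane. For any length $s\ne a_{\rm bg}$, define $\mathbf D_s=\mathbf D+\mathbf h\mathbf h^T/(a_{\rm bg}-s)$, with $\mathbf D_\infty=\mathbf D$. The matrix determinant lemma gives

$$
\det(B-\mathbf D_s-E\mathbf W)=\det(B-\mathbf D-E\mathbf W)\,\frac{\alpha(E,B)-s}{a_{\rm bg}-s}. \tag{11}
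$$

The eigenvalues of $\mathbf D_s$ are thus the fields $b_1<\dots<b_N$ at which $a(B)=s$. Since $\mathbf h^T\mathbf v(b_j)=a_{\rm bg}-s$, the corresponding unit eigenvectors $\mathbf e_j$ are parallel to $\mathbf v(b_j)$, or are the basis vectors if $s=\infty$. It follows that $\mathbf e_j^T\mathbf W\mathbf e_j=\bar w(b_j)$.

The determinant with columns $(\mathbf D+E\mathbf W)^m\mathbf h$, $m=0,\dots,N-1$, is a polynomial in $E$ that is nonzero at $E=0$. Except at finitely many energies, $\alpha(E,B)$ therefore has $N$ simple poles in $B$ and increases between them. We take the continuous branch of $\theta(E,B)$, which decreases strictly from $\theta_{\rm bg}+N\pi$ to $\theta_{\rm bg}$ as $B$ increases. Its threshold value $\theta_0(B)=\theta(0,B)$ is known from $a(B)$.

For each field $b$ there is then a unique field $\mathcal B(E,b)$ at which $\theta$ equals $\theta_0(b)$. For $E>0$,

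$$
\eta\big(E,\mathcal B(E,b)\big)=\eta_6\big(E,\theta_0(b)\big). \tag{12}
$$

The $j$th solution of $\alpha=s$ has the same value of $\theta$ at every energy, so Eq. (11) shows that

$$
\mathcal B(E,b_j)=\text{the $j$th smallest eigenvalue of }\ \mathbf D_s+E\mathbf W . \tag{13}
$$

In particular, $\mathcal B(E,b)=b+\bar w(b)E+O(E^2)$. At the exceptional energies a resonance has zero width, and we use Eq. (13) as the definition of $\mathcal B$. The $N-1$ fields where $a=a_{\rm bg}$ are included by continuity.

Knowing $a(B)$ and the moments still leaves the eigenvectors of $\mathbf W$ free. At any chosen field, $\bar w$ can then take any value in $[w_1,w_N]$. The resonant term in Eq. (9) is consequently uncertain by the ratio of the largest moment to the smallest, however accurately $a(B)$ is fitted. The diagonal model [12] implicitly makes a choice for these eigenvectors.

*For two resonances, the effective range removes this freedom completely.* Equation (9) becomes

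$$
\frac{\mu}{\hbar^2}\left[G(a)-r_{\rm eff}a^2\right]=\frac{h_1^2W_{11}}{(B-B_1)^2}+\frac{h_2^2W_{22}}{(B-B_2)^2}+\frac{2h_1h_2W_{12}}{(B-B_1)(B-B_2)}. \tag{14}
$$

The effective ranges at the two poles give $W_{11}$ and $W_{22}$, and its value at any third field with $a\neq0$ gives $W_{12}$. With $x_i=B-B_i-W_{ii}E$, Eq. (7) is then

$$
\alpha(E,B)=a_{\rm bg}-\frac{h_1^2x_2+h_2^2x_1+2h_1h_2W_{12}E}{x_1x_2-W_{12}^2E^2}. \tag{15}
$$

This determines $\eta$ at all energies without a bound-state calculation, and the magnetic moments are obtained as a by-product. All eight parameters in Eq. (15) are observable. The diagonal model has only seven, so it cannot represent a generic pair of resonances.

*For $N\ge3$, the functions $a(B)$ and $r_{\rm eff}(B)$ never determine the contours through order $E^2$.* The linear map from $\mathbf W$ to $F$ takes a space of dimension $N(N+1)/2$ onto one of dimension $2N-1$. Its kernel has dimension $(N-1)(N-2)/2$ and so contains a symmetric matrix $\mathbf X\ne0$. For small $\epsilon$, the systems with $\mathbf W$ and $\mathbf W+\epsilon\mathbf X$ have identical $a(B)$ and $r_{\rm eff}(B)$.

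Now write $\mathcal B(E,b_j)=b_j+\bar w(b_j)E+c_jE^2+\dots$. By Eq. (13), $\sum_j\mathcal B(E,b_j)^2={\rm tr}(\mathbf D_s+E\mathbf W)^2$. The terms of order $E^2$ give

$$
\sum_j\left[\bar w(b_j)^2+2b_jc_j\right]={\rm tr}\,\mathbf W^2 . \tag{16}
$$

The right-hand side changes by $2\epsilon\,{\rm tr}\,\mathbf W\mathbf X+\epsilon^2\,{\rm tr}\,\mathbf X^2$, which is nonzero for all sufficiently small $\epsilon\ne0$. At least one $c_j$ must therefore change. An error of order $E^2$ is unavoidable with this input.

## IV. MQDT approach to the phase shift for any number of resonances

We begin with the input used in Ref. [5], namely $a(B)$, $C_6$ and the magnetic moments. *For $E>0$, the possible values of $\mathcal B(E,b_j)$ fill the interval*

$$
\max_{1\le i\le j}\left(b_i+Ew_{j+1-i}\right)\le\mathcal B(E,b_j)\le\min_{j\le i\le N}\left(b_i+Ew_{N+j-i}\right). \tag{17}
$$

These are Weyl's inequalities for the eigenvalues of a sum of symmetric matrices [18], applied to Eq. (13). To attain the upper limit, let $\mathbf W$ be diagonal in the basis $\mathbf e_i$, with eigenvalue $w_{N+j-i}$ on $\mathbf e_i$ for $i\ge j$. At least $N-j+1$ eigenvalues of $\mathbf D_s+E\mathbf W$ are then no smaller than the right-hand side, so the $j$th equals it. The lower limit is attained similarly, with $w_{j+1-i}$ on $\mathbf e_i$ for $i\le j$. A continuous rotation between these two choices gives every intermediate value without changing $a(B)$ or the moments.

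Keeping only $i=j$ gives $Ew_1\le\mathcal B-b\le Ew_N$. Since $\theta_0$ is decreasing,

$$
\eta_6\!\left(E,\theta_0\!\Big(B-\frac{E}{\delta\mu_{\max}}\Big)\right)\le\eta(E,B)\le\eta_6\!\left(E,\theta_0\!\Big(B-\frac{E}{\delta\mu_{\min}}\Big)\right). \tag{18}
$$

This requires no fit for widths, shifts or a background, and can be evaluated directly from a table of $a(B)$. For equal moments the two sides coincide, and

$$
\alpha(E,B)=a(B-E/\delta\mu). \tag{19}
$$

Equation (19) is implicit in the models of Refs. [5,7,12], and Eq. (18) shows how it extends to unequal moments.

We next include the effective range at one field $b=b_j$, which supplies $\bar w=\bar w(b)$ through Eq. (9). Suppose that the inverse moments are known only to lie in an interval $[w_-,w_+]$ with $w_->0$. Let $d_-=b_j-b_{j-1}$ and $d_+=b_{j+1}-b_j$ be the distances to the neighboring fields with the same scattering length. A distance is infinite if there is no such neighbor. *For every real $E$,*

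$$
-\Phi(d_+-\kappa E)\le\mathcal B(E,b)-b-\bar wE\le\Phi(d_-+\kappa E), \tag{20}
$$

*where*

$$
\Phi(x)=\tfrac12\Big(\sqrt{x^2+4\sigma^2E^2}-x\Big),\qquad
\sigma^2=(w_+-\bar w)(\bar w-w_-),\qquad \kappa=2\bar w-w_+-w_- , \tag{21}
$$

*and $\Phi(\infty)=0$. Each limit is attained by a system with the given $a(B)$, the given $r_{\rm eff}(b)$ and inverse moments in $[w_-,w_+]$.*

A simpler form follows from $\Phi(x)\le\sigma^2E^2/x$ for $x>0$. With $\Delta w=w_+-w_-$ and $d=\min(d_-,d_+)>\Delta w|E|$,

$$
\left|\mathcal B(E,b)-b-\bar wE\right|\le\frac{(\Delta w\,E)^2}{4\,(d-\Delta w|E|)} . \tag{22}
$$

The number of resonances does not appear, and their widths enter only through $d$. The bounds translate directly into bounds on the phase shift. Equation (12) gives an upper bound on $\eta(E,B)$ whenever $B\ge\mathcal B(E,b)$, and a lower bound whenever $B\le\mathcal B(E,b)$.

Equation (20) is related to the Kato–Temple inequality [19] and to the eigenvalue bounds of Li and Li [20], and $\sigma^2$ is the Bhatia–Davis bound on a variance [21]. We prove it directly. For $j=1$, the upper bound follows by using $\mathbf e_1$ as a trial vector. For $j>1$, suppose first that $\sigma>0$, and introduce

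$$
\mathbf W_2=\begin{pmatrix}\bar w&\sigma\\ \sigma&\bar w-\kappa\end{pmatrix}, \tag{23}
$$

whose eigenvalues are $w_\pm$. The larger eigenvalue of ${\rm diag}(d_-,0)+E\mathbf W_2$ is

$$
\Lambda=d_-+\bar wE+\Phi(d_-+\kappa E).
$$

This matrix is a positive rank-one perturbation of $E\mathbf W_2$. Writing $\bar w=\xi w_++(1-\xi)w_-$ with $0<\xi<1$, we therefore have $\Lambda>Ew_\pm$ and the secular equation

$$
d_-\left(\frac{\xi}{\Lambda-Ew_+}+\frac{1-\xi}{\Lambda-Ew_-}\right)=1 . \tag{24}
$$

The function $w\mapsto1/(\Lambda-Ew)$ is convex on $[w_-,w_+]$ and lies below its chord. Since $\mathbf e_j^T\mathbf W\mathbf e_j=\bar w$, Eq. (24) implies $d_-\,\mathbf e_j^T(\Lambda-E\mathbf W)^{-1}\mathbf e_j\le1$. The Cauchy–Schwarz inequality then gives, for every vector $\mathbf y$,

$$
d_-(\mathbf e_j^T\mathbf y)^2\le\mathbf y^T(\Lambda-E\mathbf W)\mathbf y .
$$

If $\mathbf y$ is a unit vector in the span of $\mathbf e_1,\dots,\mathbf e_j$, we also have $\mathbf y^T\mathbf D_s\mathbf y\le b_{j-1}+d_-(\mathbf e_j^T\mathbf y)^2$. Hence $\mathbf y^T(\mathbf D_s+E\mathbf W)\mathbf y\le b_{j-1}+\Lambda$ throughout this $j$-dimensional space. The min–max principle gives $\mathcal B\le b_{j-1}+\Lambda$, which is the upper bound. The case $\sigma=0$ follows by enlarging $[w_-,w_+]$ and taking a limit. The same argument applied to $-\mathbf D_s-E\mathbf W$ gives the lower bound.

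To attain the upper limit for $E>0$, let $\mathbf W$ act as $\mathbf W_2$ on $(\mathbf e_j,\mathbf e_{j-1})$, as $w_-$ on the lower vectors and as $w_+$ on the higher ones. The two eigenvalues of the resulting block of $\mathbf D_s+E\mathbf W$ lie between $b_{j-1}+Ew_-$ and $b_j+Ew_+$. They are therefore the $(j-1)$th and $j$th of the full matrix, and the larger is $b_{j-1}+\Lambda$. For $E<0$, we interchange $w_\pm$ outside the block. For the lower limit we use $(\mathbf e_j,\mathbf e_{j+1})$, and if the required neighbor is absent we take $\mathbf W=\bar w\mathbf 1$.

The remaining uncertainty can be removed with the near-threshold bound states, which Ref. [5] used only to obtain $\delta\mu$. For $E<0$, write the decaying van der Waals solution as $u_E=f+[1-s(E)/\bar a]g$. This defines a known function $s(E)$, the scattering length at which a single channel has a level of energy $E$. It is finite on an interval $I$ that extends from threshold down to about $-36\,\hbar^2/2\mu\bar a^2$ [1,22]. The coupled system has a bound state where $\alpha(E,B)=s(E)$ [7], that is, at the $N$ eigenvalues of $\mathbf D_{s(E)}+E\mathbf W$.

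*The function $a(B)$ and these bound-state fields at any $2N$ distinct energies $E_l$ in $I$, with $s(E_l)\ne a_{\rm bg}$, determine $\eta(E,B)$ uniquely through linear equations.* Write Eq. (7) as $\alpha=a_{\rm bg}-P/Q$, where $Q=\det(B-\mathbf D-E\mathbf W)$. The polynomials $Q$ and $P$ have total degrees $N$ and $N-1$ in $(E,B)$, and their values at $E=0$ are fixed by $a(B)$. If the bound states at energy $E_l$ occur at fields $B_{jl}$, counted with multiplicity, Eq. (11) gives

$$
Q(E_l,B)+\frac{P(E_l,B)}{s(E_l)-a_{\rm bg}}=\prod_{j=1}^N(B-B_{jl}),\qquad l=1,\dots,2N. \tag{25}
$$

These equations are linear in the unknown coefficients and separate for each power of $B$.

Uniqueness follows from a positivity argument of the kind used in Loewner interpolation [23]. For nonreal $E$, Green's identity gives

$$
{\rm Im}\,s=\frac{2\mu\bar a}{\hbar^2}\,{\rm Im}\,E\int_0^\infty|u_E|^2\,dR .
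$$

Thus $s$ maps the upper half-plane into itself and has the Nevanlinna representation [23]

$$
s(E)=\beta_0+\beta_1E+\int\left(\frac1{x-E}-\frac{x}{1+x^2}\right)d\rho(x), \tag{26}
$$

with $\beta_0$ real, $\beta_1\ge0$ and $\rho$ a positive measure. The measure has no weight in $I$, where $s$ is real and analytic. Its support is infinite, because $s$ diverges as $(-E)^{-1/2}$ at threshold and so is not rational.

Suppose that Eq. (25) has two solutions. For a given power of $B$, write the differences of their coefficients in $Q$ and $P$ as $Eq(E)$ and $Ep(E)$, with $\deg q\le N-1$ and $\deg p\le N-2$. Then $qs=a_{\rm bg}q-p$ at every $E_l$. Consequently $q^2s$ agrees at $2N$ points with a polynomial of degree at most $2N-2$, and its divided difference on those points vanishes.

To evaluate this divided difference, note that $q(E)^2/(x-E)$ differs from $q(x)^2/(x-E)$ by a polynomial in $E$ of degree at most $2N-3$. Equation (26) therefore gives

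$$
0=\beta_1q_{N-1}^2+\int\frac{q(x)^2\,d\rho(x)}{\prod_{l=1}^{2N}(x-E_l)}, \tag{27}
$$

where $q_{N-1}$ is the coefficient of $E^{N-1}$ in $q$. The denominator has an even number of factors and is positive outside $I$. Hence $q$ vanishes on the support of $\rho$, and so vanishes identically. Then $p$ has $2N$ zeros and also vanishes, which proves uniqueness.

## V. Effectiveness of the bounds

Real atoms have nonlinear Zeeman shifts, and their short-range couplings vary with energy and field. Equation (18) has a counterpart that includes these effects.

Consider coupled-channel equations with one open channel, labelled 0, and $n$ closed channels whose thresholds lie at $E_i(B)$ relative to it. We assume that the channels are uncoupled beyond some radius, with potential $-C_6/R^6$ in the open channel. In each closed channel we choose reference solutions $f_i$ and $g_i$ with unit Wronskian and fixed short-range boundary values. The decaying solution is $f_i\cos\nu_i-g_i\sin\nu_i$, where the phase $\nu_i$ depends only on $E-E_i(B)$ [24]. We write $\nu_i'=\partial\nu_i/\partial E$ and $m_i=dE_i/dB$.

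Represent a real solution with components $x_if_i+y_ig_i$ by the vector $\mathbf z=\mathbf x+i\mathbf y$. The solutions regular at the origin satisfy $\mathbf z=\mathbf S\mathbf z^*$, where $\mathbf S(E,B)$ is the symmetric unitary short-range scattering matrix. Suppose that $\|\partial_E\mathbf S\|\le2\tau_E$ and $\|\partial_B\mathbf S\|\le2\tau_B$ on a rectangle of the $(E,B)$ plane. Choose constants $w_\pm\ge0$ such that, throughout the rectangle and for every closed channel,

$$
\nu_i'(1-w_-m_i)\ge\tau_-,\qquad \nu_i'(w_+m_i-1)\ge\tau_+,\qquad \tau_\pm=\tau_E+w_\pm\tau_B . \tag{28}
$$

*Then, for $E>0$,*

$$
\theta_0(B-w_-E)-\tau_-E\le\theta(E,B)\le\theta_0(B-w_+E)+\tau_+E , \tag{29}
$$

*provided that the triangle with vertices $(E,B)$ and $(0,B-w_\pm E)$ lies in the rectangle, and that no bound state with zero open-channel component occurs on its sides.* Each inequality needs only its own condition in Eq. (28). If $\mathbf S$ is constant, we may take $w_\pm$ to be the extreme values of $1/m_i$, when these are positive, and recover the form of Eq. (18).

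We first check that $\theta$ is single-valued. The physical solution has $z_0=e^{i\theta}$ and $z_i=\zeta_ie^{-i\nu_i}$ with real $\zeta_i$. Let $\mathbf U=\mathbf S\,{\rm diag}(1,e^{2i\nu_i})$, let $\mathbf T$ be its closed-channel block, and let $\chi=\det(1-\mathbf T)$. This determinant vanishes only at the excluded bound states. If $\mathbf P_c$ projects onto the closed channels, eliminating the $z_i$ gives

$$
e^{2i\theta}=\frac{\det(\mathbf U-\mathbf P_c)}{\det(\mathbf T-1)}=(-1)^n\det\mathbf U\;\frac{\chi^*}{\chi}, \tag{30}
$$

where the second equality uses $\mathbf U-\mathbf P_c=\mathbf U(1-\mathbf U^\dagger\mathbf P_c)$. Since $\mathbf T$ is a contraction, the eigenvalues of $1-\mathbf T$ have nonnegative real parts. The sum of their principal arguments is a continuous branch of $\arg\chi$ wherever $\chi\ne0$. The phase of $\det\mathbf U$ has a continuous branch on the whole rectangle, so $\theta$ is defined consistently on all three sides.

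The physical solution also satisfies $\mathbf S\,{\rm diag}(e^{-2i\theta},e^{2i\nu_i})\,\mathbf z=\mathbf z$. We differentiate this along a line with $dB/dE=w$ and multiply by $\mathbf z^\dagger$. Unitarity removes the derivative of $\mathbf z$, leaving

$$
\frac{d\theta}{dE}=\frac{1}{2i}\,\mathbf z^\dagger\frac{d\mathbf S}{dE}\mathbf S^\dagger\mathbf z+\sum_{i=1}^n\zeta_i^2\,\nu_i'\,(1-wm_i). \tag{31}
$$

The first term has magnitude at most $(\tau_E+w\tau_B)(1+\sum_i\zeta_i^2)$. Equation (28) thus gives $d\theta/dE\ge-\tau_-$ for $w=w_-$ and $d\theta/dE\le\tau_+$ for $w=w_+$, however large the closed-channel amplitudes may be. Integration from threshold proves Eq. (29).

As an order-of-magnitude estimate, consider the frame-transformation description of alkali-metal atoms [25]. There $\tau_E=0$, and $\mathbf S$ changes over fields of order $E_{\rm hf}/\mu_{\rm B}$, where $E_{\rm hf}$ is the hyperfine splitting [7]. For moments of order $\mu_{\rm B}$, the corrections $\tau_\pm E$ are then of order $E/E_{\rm hf}$. At 1 μK this is about $10^{-4}$ rad for $^6$Li and $2\times10^{-6}$ rad for Cs.

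We now illustrate the results by substituting published parameters; we have carried out no new coupled-channel calculations. For $^6$Li, Ref. [5] gives a zero of $a$ near 527 G and a local background of 59.0 bohr at 543.4 G. The mean slope between these fields is 3.6 bohr/G. Taking $\delta\mu=1.97\mu_{\rm B}$ for both resonances gives $\hbar^2/\mu\,\delta\mu=4.36\times10^5$ bohr$^2\,$G. Table I compares the resulting estimate with other expressions. Equation (9) agrees with the coupled-channel fit to about 12%, and is much closer than the one-pole expression because it uses the actual slope of $a(B)$.

**Table I.** The quantity $r_{\rm eff}a^2$ on the broad branch of $^6$Li at $a=30$ bohr, evaluated with parameters from Ref. [5].

| Expression | $r_{\rm eff}a^2$ ($10^6$ bohr$^3$) |
|---|---|
| Parabola fitted to coupled-channel results [5] | $-1.7$ |
| Eq. (9) with the local slope | $-1.5$ |
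| One-pole expression [7,8] with the broad-resonance parameters | $-2.7$ |
| Single-channel term $G(a)$ [14,15] | $+0.08$ |

For Cs, Ref. [12] lists moments in units of $E_6$ per gauss, where $E_6/k_{\rm B}=32.0$ μK. The four overlapping resonances near 500 G have moments between 3.79 and 3.91. For this group, Eq. (18) already locates every contour to within about 0.25 mG per μK of collision energy.

The group for which the formula of Ref. [5] fails is more demanding. Its poles lie at 544.19, 548.79 and 554.07 G, with moments 1.52, 3.90 and 1.34, so that $\Delta w=15.3$ mG/μK. The parameters of Ref. [12] give pole strengths $h_i^2$ of 1.38, 85.5 and 2.50 in units of $R_6\,$G, with $R_6=202.1$ bohr. We treat these as a three-state system, neglecting the slow variation of the background.

By Eq. (8), neighboring fields $b<B_i<b'$ with equal scattering lengths satisfy

$$
\frac{h_i^2}{(B_i-b)(b'-B_i)}=\sum_{m\ne i}\frac{h_m^2}{(b-B_m)(b'-B_m)} . \tag{32}
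$$

If $b'-b\le1$ G, the left-hand side is at least $5.5\,R_6/$G and the right-hand side is below $5.3\,R_6/$G, for each of the three poles. Hence $d>1$ G throughout the group. Table II gives the resulting bounds. At 1 μK, including the effective range reduces the uncertainty by about two orders of magnitude or more.

**Table II.** Uncertainty in the contour position $\mathcal B(E,b)$ for the three-state model of Cs near 550 G.

| $E/k_{\rm B}$ | Interval width from Eq. (18) | Error bound (22), any $b$ | Error bound (22), $b=554.07$ G |
|---|---|---|---|
| 1 μK | 15 mG | 0.06 mG | 0.012 mG |
| 10 μK | 153 mG | 7 mG | 1.2 mG |

## VI. Conclusion

We have extended the effective-range parabola and the MQDT phase shift of Ref. [5] to any number of overlapping resonances, including the couplings between closed-channel states that are absent from Ref. [12]. The parabola is replaced by Eq. (9), and Eq. (10) describes all the effective ranges that can occur.

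The scattering length and magnetic moments give an optimal first-order interval for each contour of the phase. The effective range reduces the uncertainty to second order, again with optimal bounds, and removes it entirely for a pair of resonances. For three or more resonances these two functions are insufficient, but the scattering length and the near-threshold bound states determine the phase shift exactly.

The treatment is restricted to one open channel and to relative moments of one sign. The second-order bounds and the reconstruction are proved for the model (5); only the first-order bound has been extended to variable short-range couplings. Near a very broad pole, $\bar w$ is obtained from a small difference and may be sensitive to terms that the model omits. We have also not bounded the sensitivity of Eq. (25) to errors in the data, which may be considerable for large $N$.

Because the bounds apply to the phase itself, they can be used wherever $\eta$ is needed at a known energy, for example at the zero-point energy of an optical lattice. They provide error estimates for such calculations in the regions where the isolated-resonance formula fails.
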